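\documentclass[11pt]{article}
\usepackage[letterpaper,hmargin=1.1in,vmargin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[font=small,labelfont=bf,labelsep=period]{caption}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\0}{\mathbf{0}}
\DeclareMathOperator{\conv}{conv}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\title{Oertel's centerpoint conjecture holds in $\Z\times\R^2$\\ and fails in high dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove Oertel's mixed-integer centerpoint conjecture in $\Z\times\R^2$ for any number of slices: the integer slices of a convex body in $\R^3$ always contain a point whose halfspace depth is at least $2/9$ of their total area, provided this area is positive. The constant is sharp. We also disprove the general conjecture, by an explicit polytope in $\R^{n+d}$ for every $d\ge4$ and $n\ge10^5$.
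\end{abstract}

\section{Introduction}\label{sec:intro}

By a theorem of Gr\"unbaum~\cite{Grunbaum}, a halfspace that contains the centroid of a convex body in $\R^d$ contains at least the fraction $g_d=(d/(d+1))^d$ of its volume. The numbers $g_d$ decrease to $1/e$. To formulate the mixed-integer version, let $E_\z=\{\x\in\R^d:(\z,\x)\in E\}$ denote the {\em slice} of a Borel set $E\subseteq\R^{n+d}$ at $\z\in\R^n$, let $|E_\z|$ be its $d$-dimensional volume, and put $\mu(E)=\sum_{\z\in\Z^n}|E_\z|$. Given a compact convex set $C\subseteq\R^{n+d}$ with $\mu(C)>0$, write $S=C\cap(\Z^n\times\R^d)$. The {\em mass} of $E$ is $\mu(C\cap E)$, and the {\em depth} $h_S(\y)$ of a point $\y$ is the infimum of the masses of the closed halfspaces that contain $\y$. Oertel's conjecture~\cite[Conjecture~4.1.20]{Oertel} asserts that some $\y\in S$ satisfies
\begin{equation}\label{eq:oertel}
h_S(\y)\ge2^{-n}g_d\,\mu(C).
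\end{equation}
It is also studied in the weaker form with $1/e$ in place of $g_d$~\cite{ChengBasuLinear}. Depth bounds of this kind measure the progress made by each cut in centerpoint methods for mixed-integer convex optimization~\cite{BasuOertel}.

Basu and Oertel~\cite{BasuOertel} proved \eqref{eq:oertel} with $1/(d+1)$ in place of $g_d$, which settles $d=1$. They also verified the conjecture for sets whose projection onto $\R^n$ is very wide. The required size of the projection was lowered to a polynomial in $n$ and $d$ by Cristi and Salas~\cite{CristiSalas}, and to a linear function by Cheng and Basu~\cite{ChengBasuLinear}. In $\Z\times\R^2$, where the conjectured fraction is $2/9$, the last result applies once the projection has length at least $62$. At the other end, Gr\"unbaum's theorem handles one or two slices of positive area, and Cheng and Basu~\cite{ChengBasuThree} recently settled three slices in $\Z\times\R^2$. They left open both four or more slices and higher dimensions.

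Our main theorem removes the restriction on the number of slices.

\begin{theorem}\label{thm:main}
Let $C\subseteq\R^3$ be a compact convex set with $\mu(C)>0$, and let $S=C\cap(\Z\times\R^2)$. Then some $\y\in S$ satisfies $h_S(\y)\ge\frac29\mu(C)$.
\end{theorem}

The theorem of~\cite{ChengBasuThree} is the case in which $C$ is the convex hull of three slices. The constant is attained by the prism $[0,1]\times\Delta$ over a triangle $\Delta$. Indeed, $\Delta$ is covered by three halfplanes that each contain $4/9$ of its area, and a halfplane in one of the two slices extends to a halfspace that avoids the other slice.

Our second theorem shows that the conjecture is false in general.

\begin{theorem}\label{thm:counter}
There is an absolute constant $c<1$ with the following property. For all $d\ge4$ and $n\ge10^5$, there is a full-dimensional polytope $C\subseteq\R^{n+d}$ with $\mu(C)>0$ such that
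\[
h_S(\y)\le c\,2^{-n}g_d\,\mu(C)\qquad\text{for every }\y\in S.
\]
If $d$ is sufficiently large, such a polytope exists for every $n\ge700$.
\end{theorem}

Since $cg_d<1/e$ for large $d$, the weaker form of the conjecture fails as well.

The proof of Theorem~\ref{thm:main} uses the following inequality of Tsintsifas~\cite[Theorem~1]{Tsintsifas}, conjectured by Gardner, Kwapie\'n and Laurie~\cite{GKL}. Let three distinct lines through an interior point cut a planar convex body into six sectors. If $\sigma_1,\sigma_2,\sigma_3$ are the areas of three pairwise nonadjacent sectors and $\tau_1,\tau_2,\tau_3$ are the areas of the sectors opposite to them, then
\begin{equation}\label{eq:tsintsifas}
\frac{\tau_1}{\sigma_1}+\frac{\tau_2}{\sigma_2}+\frac{\tau_3}{\sigma_3}\ge\frac32.
\end{equation}
We take three ideas from Cheng and Basu~\cite{ChengBasuThree}: covering a slice by three halfspaces of small mass, shrinking them until \eqref{eq:tsintsifas} applies, and using the Brunn--Minkowski inequality on the part of $C$ that two of them leave uncovered.

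Unlike~\cite{ChengBasuThree}, we do not choose a slice in advance. Three halfspaces that cover the plane of a slice also cover one whole side of that plane. If Theorem~\ref{thm:main} fails, the covered side switches between two consecutive slices, so $S$ splits into a left part and a right part, each covered by three halfspaces of mass less than $2/9$. Sections~\ref{sec:lemmas} and~\ref{sec:bounds} bound the mass of such a part in terms of the two slices at the switch, and Section~\ref{sec:proof} shows that the two masses add up to less than $\mu(C)$. Section~\ref{sec:counter} proves Theorem~\ref{thm:counter} and can be read on its own.

\section{A covering lemma and a concavity lemma}\label{sec:lemmas}

Until the end of Section~\ref{sec:proof}, $C\subseteq\R^3$ is a compact convex set with $\mu(C)=1$, and points are written as $(z,\x)\in\R\times\R^2$. Put $a_i=|C_i|$ and $R_k=\sum_{i\ge k}a_i$. A halfspace is {\em light} if its mass is less than $2/9$.

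\begin{lemma}\label{lem:cover}
Suppose that three light open halfspaces cover $\{z\le0\}$ and that $R_1\le5/9$. Then there are compact convex sets $K^1,K^2,K^3\subseteq C$ and numbers $\tau_1,\tau_2,\tau_3>0$ with the following properties, where
\[
\sigma_j=|K^j_0|,\qquad w_j=\sum_{i\le0}|K^j_i|,\qquad v_j=\sum_{i\ge1}|K^j_i|,\qquad T=\tau_1+\tau_2+\tau_3.
\]
The $\sigma_j$ are positive, $\sum_j(\sigma_j+\tau_j)=a_0$, inequality \eqref{eq:tsintsifas} holds, and for $j=1,2,3$,
\begin{align}
v_j+w_j&>\tfrac59+\tau_j,\label{eq:total}\\
v_j&>\tfrac13+T.\label{eq:right}
\end{align}
\end{lemma}

\begin{proof}
Write the halfspaces as $H^j=\{\ell_j>0\}$ with $\ell_j$ affine, and let $\{j,r,s\}=\{1,2,3\}$ throughout. The convex set $D^j=C\setminus(H^r\cup H^s)$ has mass greater than $5/9\ge R_1$, so it has a slice of positive area with $z\le0$. Its part in $\{z\le0\}$ lies in $H^j$ and has mass less than $2/9$, so it also has a slice of positive area with $z\ge1$. By convexity, $|D^j_0|>0$.

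Thus any two of the three inequalities $\ell_j(0,\x)\le0$ have a common solution, but all three do not. By Farkas' lemma, we can multiply the $\ell_j$ by positive numbers so that $\ell_1+\ell_2+\ell_3=1+\alpha z$ for some $\alpha\in\R$. The gradients of the $\ell_j$ with respect to $\x$ span $\R^2$, since otherwise Helly's theorem on the line would give a common solution. As these gradients sum to zero, any two are linearly independent. For each real $z\le0$ there is therefore a point $(z,\x)$ at which $\ell_1=\ell_2=0$. This point lies in $H^3$, so $1+\alpha z>0$. Hence $\alpha\le0$.

Put $\tilde\ell_j=\ell_j-1/3$ and define
\[
G^j=\{\tilde\ell_j\ge0\}\subseteq H^j,\qquad K^j=C\cap\{\tilde\ell_r\le0,\ \tilde\ell_s\le0\}\supseteq D^j.
\]
The halfspaces $G^j$ are light, their boundaries have mass zero, and $\sigma_j>0$. Since $\sum_j\tilde\ell_j=\alpha z$, we have $K^j\cap\{z\le0\}\subseteq G^j$, and the three lines $\tilde\ell_j(0,\x)=0$ pass through one point $O$.

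We claim that $O$ is interior to $C_0$. Otherwise some nonzero affine function vanishes at $O$ and is nonnegative on $C_0$. It can be written as $\sum_i\beta_i\tilde\ell_i(0,\cdot)$. Adding a constant to all the $\beta_i$ does not change it, so we may assume that all $\beta_i\ge0$ and that some $\beta_j=0$. The function is then negative on the interior of $K^j_0$, a contradiction.

The three lines thus cut $C_0$ into six sectors of positive area, of which $K^1_0,K^2_0,K^3_0$ are pairwise nonadjacent. Let $\tau_j$ be the area of the sector $(C\cap G^r\cap G^s)_0$ opposite to $K^j_0$. Then $\sum_j(\sigma_j+\tau_j)=a_0$ and \eqref{eq:tsintsifas} holds. Moreover,
\[
v_j+w_j=1-\mu(C\cap G^r)-\mu(C\cap G^s)+\mu(C\cap G^r\cap G^s)>\tfrac59+\tau_j.
\]
Finally, $G^j$ contains $K^j\cap\{z\le0\}$ and the sectors of areas $\tau_r$ and $\tau_s$, so $w_j+\tau_r+\tau_s<2/9$. Subtracting this from \eqref{eq:total} gives \eqref{eq:right}.
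\end{proof}

To sum over many slices, write $u_+=\max\{u,0\}$ and define $\Phi(t)=\sum_{i\ge0}(1-it)_+^2$ for $t>0$. This function is convex and nonincreasing, equals $1$ for $t\ge1$, and satisfies
\begin{equation}\label{eq:Phi}
\Phi(t)\le\frac1{3t}+\frac23\qquad(0<t\le1).
\end{equation}
To see this, put $\psi(u)=u_+(u+t)^2$. Then $3tu_+^2\le\psi(u)-\psi(u-t)$, because the right side equals $3tu^2+t^2u$ for $u\ge t$ and is at least $4tu_+^2$ for $u<t$. Summing over $u=1-t,1-2t,\ldots$ gives $3t(\Phi(t)-1)\le\psi(1-t)=1-t$, which is \eqref{eq:Phi}.

\begin{lemma}\label{lem:concave}
\textup{(a)} Let $K\subseteq\R^3$ be compact and convex with $\sigma=|K_0|>0$ and $\kappa=|K_1|>0$. Put $t=\sqrt{\kappa/\sigma}-1$ and $w=\sum_{i\le0}|K_i|$. Then $|K_i|\le\sigma(1+it)_+^2$ for all $i\in\Z$, so $w\le\sigma\Phi(t)$ if $t>0$. For every value of $t$,
\begin{equation}\label{eq:reciprocal}
\frac1\sigma\le\max\left\{\frac1w,\ \frac3{4w}+\frac1\kappa\right\}.
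\end{equation}
\textup{(b)} Suppose that $a_0>0$ and $R_1\le Pa_0$ with $P>0$, and put $\eta=1/(3P+1)$. Then, for every integer $N\ge0$,
\[
R_{N+1}\le Pa_0-a_0\sum_{i=1}^N(1-i\eta)_+^2.
\]
\end{lemma}

\begin{proof}
(a) By the Brunn--Minkowski inequality, $z\mapsto|K_z|^{1/2}$ is concave on the interval where $K_z\neq\emptyset$. At the integers of this interval it is therefore at most the affine function that agrees with it at $0$ and $1$. This is the first assertion. If $t\le0$ then $\kappa\le\sigma$, and if $t\ge1$ then $w=\sigma$, so \eqref{eq:reciprocal} holds in both cases. If $0<t<1$, then \eqref{eq:Phi} and the arithmetic--geometric mean inequality give
\[
w\left(\frac1\sigma-\frac1\kappa\right)\le\frac{1+2t}{3t}\cdot\frac{t(2+t)}{(1+t)^2}=\frac{(1+2t)(2+t)}{3(1+t)^2}\le\frac34.
\]

(b) If $a_i\ge a_0(1-i\eta)_+^2$ for all $1\le i\le N$, subtract these inequalities from $R_1\le Pa_0$. Otherwise, concavity of $z\mapsto|C_z|^{1/2}$ gives $a_i\le a_0(1-i\eta)_+^2$ for all $i>N$. The claim then follows because $\sum_{i\ge1}(1-i\eta)_+^2\le(1-\eta)/(3\eta)=P$ by \eqref{eq:Phi}.
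\end{proof}

\section{Three bounds on the mass of a covered side}\label{sec:bounds}

In this section we assume that three light open halfspaces cover $\{z\le0\}$. Put
\[
a=a_0,\qquad b=a_1,\qquad m=\tfrac59-R_1,
\]
so that $\{z\le0\}$ has mass $4/9+m$. We prove three strict upper bounds on $m$. Each bound is nonnegative, so in the proofs we may assume $m\ge0$. Then Lemma~\ref{lem:cover} applies, and we use its notation. In particular $a>0$. Since $\sigma_j$ and $v_j$ are positive, so is $\kappa_j=|K^j_1|$, and Lemma~\ref{lem:concave}(a) applies to $K^j$ with $t_j=\sqrt{\kappa_j/\sigma_j}-1$. Once an index $j$ has been chosen, we drop it from the notation.

\begin{lemma}\label{lem:small}
If $a\le4/13$, then $m<\max\{1/18,\ a/4\}$.
\end{lemma}

\begin{proof}
Suppose not, and define $P$ by $Pa=\min\{1/2,\ 5/9-a/4\}$. Then $R_1\le Pa$ and $P\ge14/9$, so $\eta=1/(3P+1)\le3/17$. Choose $j$ with $\sigma_j$ smallest. By \eqref{eq:tsintsifas} we have $T\ge\frac32\sigma$, and then $a\ge3\sigma+T$ gives $\sigma\le\frac29a$.

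Put $u=\max\{t,\frac32\eta\}$. Since $v\le\sum_{i=1}^N|K_i|+R_{N+1}$, Lemma~\ref{lem:concave} gives
\begin{equation}\label{eq:split}
v\le Pa-\sum_{i=1}^N\bigl[a(1-i\eta)_+^2-\sigma(1+iu)^2\bigr]\qquad(N\ge0).
\end{equation}
Let $N_0=\lfloor7/(16u)\rfloor$. For $1\le i\le N_0$ we have $1-i\eta\ge1-\frac23iu>0$, and therefore
\begin{equation}\label{eq:sum}
\sum_{i=1}^{N_0}\bigl[9(1-i\eta)_+^2-2(1+iu)^2\bigr]\ge\sum_{i=1}^{N_0}(7-16iu)\ge\frac{49}{32u}-\frac72.
\end{equation}
For the last step, the middle sum equals $\frac{49}{32u}-\frac72+2u-8u\bigl(N_0+\frac12-\frac7{16u}\bigr)^2$, and the square is at most $1/4$.

Suppose first that $u=\frac32\eta$. Then $u<7/16$, so $N_0\ge1$. Either $N_0\ge2$ or $u>7/32$, and in both cases $\sum_{i=1}^{N_0}(1+iu)^2\ge5/4$. After subtracting $\frac54\sigma$ from \eqref{eq:split} with $N=N_0$, we may therefore replace $\sigma$ by $\frac29a$ on the right. By \eqref{eq:sum} and $49/(32u)\ge1/\eta=3P+1$,
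\[
v-\frac54\sigma\le Pa-\frac a9\left(\frac{49}{32u}-\frac72+\frac52\right)\le\frac23Pa\le\frac13.
\]
This contradicts \eqref{eq:right}, because $T\ge\frac32\sigma$.

Hence $u=t>0$. Put $X=9(Pa-v)/a$. Using $\sigma\le\frac29a$ in \eqref{eq:split} with $N=0$, $N=N_0$ and $N=1$, and noting that $9(14/17)^2>6$, we obtain
\begin{equation}\label{eq:X}
X\ge0,\qquad X\ge\frac{49}{32t}-\frac72,\qquad X>6-2(1+t)^2.
\end{equation}
On the other hand, \eqref{eq:total} gives $\frac29a\Phi(t)\ge w>\frac59-v\ge\frac a4+Pa-v$, that is, $2\Phi(t)>\frac94+X$. So $t<1$, and \eqref{eq:Phi} yields
\[
X<\frac2{3t}-\frac{11}{12}.
\]
Comparing this with the three bounds in \eqref{eq:X}, we get $t<8/11$, $t>83/248>1/3$, and
\[
2(1+t)^2+\frac2{3t}-\frac{11}{12}>6.
\]
The left side is convex in $t$. It equals $167/36<6$ at $t=1/3$ and $722/121<6$ at $t=8/11$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:neighbor}
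If $a\le b$, then $m<\max\{a/9,\ 2/9-b+a/4\}$.
\end{lemma}

\begin{proof}
By \eqref{eq:tsintsifas},
\[
\sum_{j=1}^3\frac{\sigma_j+\tau_j}{\sigma_j}\ge\frac92=\sum_{j=1}^3\frac98\left(1+\frac{\sigma_j+\tau_j}a\right).
\]
Choose $j$ for which the term on the left is at least the term on the right, and put $x=\sigma/a$ and $y=\tau/a$. Then $8(x+y)\ge9x(1+x+y)$. Since $x+y\le1$, this gives $x\le4/9$ and $x+y\ge9x/(8-9x)$. From $(4+9x)(8-9x)\le36$ and $9x(8-9x)\le16$ we deduce, respectively,
\begin{equation}\label{eq:xy}
y\ge\tfrac94x^2\qquad\text{and}\qquad y\ge\tfrac72x-1.
\end{equation}
The first of these is a variant of~\cite[Lemma~2]{ChengBasuThree}.

Since $v\le\kappa+R_2=\kappa-b+\frac59-m$, inequalities \eqref{eq:total} and \eqref{eq:right} imply
\begin{equation}\label{eq:two}
m<w+\kappa-b-\tau\qquad\text{and}\qquad m<\tfrac29+\kappa-b-\tau.
\end{equation}
If $\kappa\le\frac32\sigma$, then $\kappa-\tau\le a(\frac32x-\frac94x^2)\le a/4$, and the second inequality proves the lemma.

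Now let $\kappa>\frac32\sigma$. As also $a>\frac32\sigma$, we can write $\min\{\kappa,a\}=\sigma(1+u)^2$, where $u\le t$ and $u$ lies between $u_0=\sqrt{3/2}-1$ and $u_1=x^{-1/2}-1$. Both $\kappa$ and $a$ are at most $b$, so $\kappa-b\le\min\{\kappa,a\}-a$. Also $w\le\sigma\Phi(t)\le\sigma\Phi(u)$. The first inequality in \eqref{eq:two} therefore gives
\[
m/a<F(u),\qquad\text{where }F(u)=x\bigl(\Phi(u)+(1+u)^2\bigr)-1-y.
\]
As $F$ is convex, it remains to show that $F\le1/9$ at $u_0$ and $u_1$. Since $u_0>2/9$, we have $\Phi(u_0)\le9/4$ by \eqref{eq:Phi}, and \eqref{eq:xy} gives $F(u_0)\le\frac{15}4x-1-y\le x/4\le1/9$. Since $u_1\ge1/2$, we have $\Phi(u_1)=1+(1-u_1)_+^2$. Moreover $2\sqrt x-1\le\frac32x-\frac13$, the difference being $\frac32(\sqrt x-\frac23)^2$. Hence
\[
F(u_1)=x+(2\sqrt x-1)_+^2-y\le x+\left(\tfrac32x-\tfrac13\right)^2-\tfrac94x^2=\tfrac19.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:large}
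If $a\ge4/13$, then $m<(1-b)/9$.
\end{lemma}

\begin{proof}
Suppose not, so that $R_1=b+R_2\le(4+b)/9$. Since $b\le R_1$, this forces $R_1\le1/2$. Lemma~\ref{lem:concave}(b) with $P=1/(2a)$ and $N=1$ gives
\[
R_2\le\frac12-\frac{9a}{(3+2a)^2}\le\frac12-\frac{468}{2209}<\frac8{27},
\]
because $9a/(3+2a)^2$ increases on $[4/13,1]$. Define $B$ by $R_2=\frac49-\frac89B$. Then $1/6\le B\le1/2$ and $\kappa_j\le b\le B$ for all $j$. Inserting $v_j\le\kappa_j+R_2$ into \eqref{eq:total} and \eqref{eq:right}, we find
\begin{equation}\label{eq:B}
w_j>\frac{1-B}9+\tau_j\qquad\text{and}\qquad T<\kappa_j-\frac{8B-1}9.
\end{equation}
Put
\[
\rho=\frac{1+B}{1-B}\in\left[\frac75,3\right],\qquad p=\frac{1+B}{9B}=\frac{2\rho}{9(\rho-1)},\qquad\theta_j=\frac{\tau_j}T.
\]
The second inequality in \eqref{eq:B} and $\kappa_j\le B$ give $T<\rho(1-B)/9$ and $T/\kappa_j<p$. The first then gives $\tau_j/w_j<\rho\theta_j/(1+\rho\theta_j)$. Multiplying \eqref{eq:reciprocal} by $\tau_j$, we obtain
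\begin{equation}\label{eq:ratio}
\frac{\tau_j}{\sigma_j}<\max\left\{\frac{\rho\theta_j}{1+\rho\theta_j},\ \frac{3\rho\theta_j}{4(1+\rho\theta_j)}+p\theta_j\right\}\qquad(j=1,2,3).
\end{equation}
We bound the right side by an affine function of $\theta_j$. Note that $p$ is a convex function of $\rho$, with values $7/9$, $4/9$ and $1/3$ at $\rho=7/5$, $2$ and $3$.

Let $2\le\rho\le3$. For $\xi\ge0$ we have
\[
\frac\xi{1+\xi}\le\frac14+\frac\xi4\qquad\text{and}\qquad\frac{3\xi}{4(1+\xi)}\le\frac14+\frac{5\xi}{36},
\]
as these reduce to $(\xi-1)^2\ge0$ and $5\xi^2-13\xi+9\ge0$. Both $\rho/4$ and $5\rho/36+p$ are at most $3/4$ at $\rho=2$ and $\rho=3$, hence on the whole interval. So \eqref{eq:ratio} gives $\tau_j/\sigma_j<\frac14+\frac34\theta_j$.

Let $7/5\le\rho\le2$. For $\xi\ge0$ we have
\[
\frac\xi{1+\xi}\le\frac1{12}+\frac{5\xi}8\qquad\text{and}\qquad\frac{3\xi}{4(1+\xi)}\le\frac1{12}+\frac\xi3,
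\]
as these reduce to $15\xi^2-7\xi+2\ge0$ and $(2\xi-1)^2\ge0$. Both $5\rho/8$ and $\rho/3+p$ are at most $5/4$ at $\rho=7/5$ and $\rho=2$, hence on the whole interval. So \eqref{eq:ratio} gives $\tau_j/\sigma_j<\frac1{12}+\frac54\theta_j$.

Since $\sum_j\theta_j=1$, in both cases $\sum_j\tau_j/\sigma_j<3/2$, contrary to \eqref{eq:tsintsifas}.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Scale the continuous coordinates so that $\mu(C)=1$, and suppose that all points of $S$ have depth less than $2/9$. A light closed halfspace is contained in a light open one, since mass is a finite measure. A point outside $C$ lies in an open halfspace disjoint from $C$. So the light open halfspaces cover $\Z\times\R^2$.

Fix $k\in\Z$. Finitely many light open halfspaces cover the plane $\{z=k\}$: four cover the outside of a large closed square, and the square is compact. By Helly's theorem, three of them, not necessarily distinct, cover this plane. The complement of their union is convex and disjoint from the plane, so it lies on one side of it. The three halfspaces therefore cover $\{z\le k\}$ or $\{z\ge k\}$.

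Three light halfspaces cannot cover a set of mass $1$. Hence $\{z\le k\}$ can be covered by three light open halfspaces when $k$ is sufficiently negative, and cannot when $k$ is sufficiently large. Translate $C$ so that $0$ is the largest integer $k$ for which it can. Then each of $\{z\le0\}$ and $\{z\ge1\}$ is covered by three light open halfspaces. Write their masses as $4/9+m$ and $4/9+m'$, so that
\[
m+m'=\tfrac19.
\]
The reflection $z\mapsto1-z$ exchanges $m$ with $m'$ and $a=a_0$ with $b=a_1$. So the lemmas of Section~\ref{sec:bounds} also bound $m'$, with $a$ and $b$ exchanged, and we may assume $a\ge b$.

If $a\le2/9$, Lemma~\ref{lem:small} gives $m<1/18$ and $m'<1/18$, a contradiction. For larger $a$ we use Lemma~\ref{lem:neighbor}, which gives
\[
m'<\max\left\{\frac b9,\ \frac29-a+\frac b4\right\}.
\]
If $2/9<a\le4/13$, then $m<a/4$ by Lemma~\ref{lem:small}. Using $b\le a$, we get the contradiction
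\[
m+m'<\max\left\{\frac{13a}{36},\ \frac29-\frac a2\right\}\le\frac19.
\]
If $a>4/13$, then $a-\frac5{36}b\ge\frac{31}{36}a>\frac29$, so the bound on $m'$ reads $m'<b/9$. Lemma~\ref{lem:large} gives $m<(1-b)/9$, and again $m+m'<1/9$.
\end{proof}

\section{A counterexample in high dimensions}\label{sec:counter}

The product of $[0,1]^n$ with a simplex of volume $1$ has mixed-integer volume $2^n$ and maximum depth $g_d$. We replace its slice at the origin by a smaller body and add $n$ tiny slices at $-\e_1,\ldots,-\e_n$, where the $\e_i$ are the unit vectors. The origin is then the only lattice point of the projection that is not a vertex. Lattice polytopes with this property and more than $2^n$ vertices are familiar from the quantitative Doignon--Bell--Scarf theorem~\cite{ABDL,Averkov}. The new slices will be covered by three halfspaces of mass at most $g_d$ that overlap only slightly. Since $3g_d>1$, they can carry more mass than the slice they replace.

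Let $d\ge4$, let $q$ be a positive integer, and put $\gamma=10^{-4}$. Define $\lambda,\delta\in(0,1)$ by
\[
\lambda^d=g_d-\tfrac13-\gamma,\qquad q\delta^d=1-2g_d+3\gamma,
\]
so that
\begin{equation}\label{eq:parameters}
3\lambda^d+q\delta^d=g_d\qquad\text{and}\qquad6\lambda^d+3q\delta^d=1+3\gamma.
\end{equation}

\begin{lemma}\label{lem:construction}
If $(1+\delta)/2\le\lambda$ and $n=3q$, then there is a full-dimensional polytope $C\subseteq\R^{n+d}$ with $\mu(C)=2^n+3\gamma$ and $h_S(\y)\le g_d$ for all $\y\in S$.
\end{lemma}

\begin{figure}[t]
\centering
\begin{tikzpicture}[scale=1.35,font=\small,line join=round]
\begin{scope}
\node at (-1.5,1.1) {(a)};
\fill[black!15] (0,0)--(1,0)--(1,-1)--cycle;
\fill[black!15] (0,0)--(0,1)--(-1,1)--cycle;
\fill[black!15] (0,0)--(-1,0)--(0,-1)--cycle;
\draw[thick] (1,0)--(0,1)--(-1,1)--(-1,0)--(0,-1)--(1,-1)--cycle;
\draw (-1,0)--(1,0) (0,-1)--(0,1) (-1,1)--(1,-1);
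\node at (0.7,-0.3) {$\Delta_1$};
\node at (-0.3,0.7) {$\Delta_2$};
\node at (-0.3,-0.3) {$\Delta_3$};
\end{scope}
\begin{scope}[shift={(4.3,0)}]
\node at (-1.5,1.1) {(b)};
\draw[thick] (1,0)--(1,1)--(0,1)--(-1,0)--(0,-1)--cycle;
\draw[dashed] (1,0)--(0,0)--(0,1);
\fill (1,0) circle[radius=2.2pt] (1,1) circle[radius=2.2pt] (0,1) circle[radius=2.2pt];
\fill (-1,0) circle[radius=1.2pt] (0,-1) circle[radius=1.2pt];
\filldraw[fill=white] (0,0) circle[radius=2pt];
\node[below left] at (0,0) {$\0$};
\node[left] at (-1,0) {$-\e_1$};
\node[right] at (0.05,-1) {$-\e_2$};
\end{scope}
\end{tikzpicture}
\caption{(a) The hexagonal base of $Q$ in the $(x_1,x_2)$-plane, with the bases of the simplices $\Delta_j$ shaded. (b) The analogue of the set $V$ for $n=2$.}
\label{fig:counter}
\end{figure}

\begin{proof}
On $\R^d$ let $f_1=x_1$, $f_2=x_2$ and $f_3=-x_1-x_2$. Put $L=(d!)^{1/d}$ and
\[
Q=\Bigl\{\x\in\R^d:\ x_3,\ldots,x_d\ge0,\ \ \max_j|f_j(\x)|+x_3+\cdots+x_d\le L\Bigr\}.
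\]
This is an iterated pyramid over a hexagon, and it contains the origin. The hyperplanes $f_j=0$ cut it into six simplices of volume $L^d/d!=1$, and each halfspace $\{f_j\ge0\}$ contains three of them. For $\{j,r,s\}=\{1,2,3\}$, let $\Delta_j$ be the simplex $Q\cap\{f_r\le0,\ f_s\le0\}$ (Figure~\ref{fig:counter}).

Partition $\{1,\ldots,n\}$ into sets $I_1,I_2,I_3$ of size $q$, and let $V=\{0,1\}^n\cup\{-\e_1,\ldots,-\e_n\}$. A nonzero $\vv\in V$ has {\em type} $j$ if the index of its first nonzero coordinate lies in $I_j$. Define
\[
A_\vv=\begin{cases}
\lambda Q&\text{if }\vv=\0,\\
\Delta_j&\text{if }\vv\in\{0,1\}^n\setminus\{\0\}\text{ has type }j,\\
\delta\Delta_j&\text{if }\vv=-\e_i\text{ has type }j,
\end{cases}
\qquad C=\conv\bigcup_{\vv\in V}(\{\vv\}\times A_\vv).
\]

We first show that the sets $A_\vv$ are exactly the nonempty integer slices of $C$. All points of $V$ satisfy $|z_i|\le1$, and also $z_i-z_k\le1$ and $z_i+z_k\ge-1$ for $i\ne k$. An integer solution of these inequalities with $z_k=-1$ must be $-\e_k$, so $\conv V$ contains no lattice points outside $V$. Each nonzero point of $V$ is a vertex of $\conv V$. Indeed, $-\e_k$ is the only minimizer of $z_k$ on $V$, and a $0/1$ vector with support $J\ne\emptyset$ is the only maximizer of $2\sum_{i\in J}z_i-\sum_{i\notin J}z_i$. Hence $C_\vv=A_\vv$ for $\vv\ne\0$.

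Now write a point $(\0,\x)\in C$ as a convex combination of points of the sets $\{\vv\}\times A_\vv$. Let $\alpha_0$, $\alpha_+$ and $\alpha_-$ be the total weights on $\vv=\0$, on the nonzero $0/1$ vectors, and on the vectors $-\e_i$. Summing the first $n$ coordinates gives $\alpha_+\le\alpha_-$, so
\[
\alpha_++\delta\alpha_-\le\frac{1+\delta}2(\alpha_++\alpha_-)\le\lambda(\alpha_++\alpha_-).
\]
Therefore $\x\in(\lambda\alpha_0+\alpha_++\delta\alpha_-)Q\subseteq\lambda Q$, and $C_\0=A_\0$. By \eqref{eq:parameters},
\[
\mu(C)=2^n-1+6\lambda^d+3q\delta^d=2^n+3\gamma.
\]

Next consider $(\vv,\x)\in S$ with $\vv\ne\0$. The slice $A_\vv$ is a simplex of volume at most $1$. One of its barycentric coordinate functions $\beta$ satisfies $\beta(\x)\ge1/(d+1)$, and the part of $A_\vv$ where $\beta\ge1/(d+1)$ has volume $g_d|A_\vv|$. Choose an affine function $\varphi$ on $\R^n$ that vanishes at $\vv$ and is negative on the rest of $V$. For large $M$, the halfspace $\{(\z,\x'):\beta(\x')+M\varphi(\z)\ge1/(d+1)\}$ contains $(\vv,\x)$ and misses all other integer slices. So this point has depth at most $g_d$.

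Finally, since $f_1+f_2+f_3=0$, every point $(\0,\x)$ lies in one of the three halfspaces
\[
H^j=\Bigl\{(\z,\x):\ f_j(\x)\ge L\sum_{i\in I_j}z_i\Bigr\}.
\]
We bound the mass of $H^j$ slice by slice. The slice at $\0$ contributes $3\lambda^d$, and the $q$ slices at $-\e_i$ with $i\in I_j$ contribute at most $q\delta^d$ in total. Every other $\vv\in V$ has $\sum_{i\in I_j}v_i\ge0$. If this sum is at least $1$, the slice contributes nothing, because $f_j\le L$ on $Q$. If it is $0$, then $\vv$ does not have type $j$, so $f_j\le0$ on $A_\vv$ and the slice again contributes nothing. By \eqref{eq:parameters}, the mass of $H^j$ is at most $g_d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
We check that $(1+\delta)/2\le\lambda$ when $q=30000$. For $d=4$ we have $g_4=0.4096$, so $\delta^4=0.1811/30000<20^{-4}$ and $\lambda^4>0.076>(21/40)^4$, as required. For $d\ge5$, the bound $g_d>1/e$ gives $\delta^d<10^{-5}$, and hence
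\[
\left(\frac{1+\delta}2\right)^d\le\left(\frac{1+10^{-5/d}}2\right)^d.
\]
The right side is the power mean of order $1/d$ of $1$ and $10^{-5}$, so it decreases with $d$. For $5\le d\le9$ it is at most $0.55^5<0.051$, while $\lambda^d\ge0.9^9-\frac13-\gamma>0.053$. For $d\ge10$ it is less than $(2/3)^{10}<0.018$, while $\lambda^d>\frac1e-\frac13-\gamma>0.0344$.

For large $d$ we can take $q=230$ instead. Then $\delta^d<(1-2/e+3\gamma)/230<0.034^2$. As $d\to\infty$, the power mean of order $1/d$ of $1$ and $0.034^2$ tends to their geometric mean $0.034$, whereas $\lambda^d>0.0344$.

In either case Lemma~\ref{lem:construction} gives a polytope $C$ with $3q$ integer coordinates. For $n\ge3q$, let $C'=[0,1]^{n-3q}\times C$. Its mixed-integer points form $2^{n-3q}$ copies of those of $C$, one at each vertex of the cube. As in the proof of the lemma, a halfspace in one copy extends to a halfspace that misses the others. So all depths in $C'$ are at most $g_d$, while $\mu(C')=2^n(1+3\gamma\,2^{-3q})$. The theorem follows with $c=(1+3\gamma\,2^{-90000})^{-1}$.
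\end{proof}

\section{Conclusions}\label{sec:conclusions}

Oertel's conjecture is true in $\Z\times\R^2$, with the sharp constant $2/9$ for any number of slices, and false in $\Z^n\times\R^d$ when $d\ge4$ and $n$ is large. Our results do not decide the case $n=1$, $d\ge3$, where the planar inequality \eqref{eq:tsintsifas} is not enough, nor the cases $d\in\{2,3\}$, $n\ge2$, where the hypothesis of Lemma~\ref{lem:construction} cannot be met. We have not tried to minimize $n$ in Theorem~\ref{thm:counter}. Its constant $c$ is extremely close to $1$, so it remains possible that a depth of $c_0\,2^{-n}\mu(C)$ is always available for some absolute constant $c_0>0$.

\end{document}
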